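\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\E}{\ensuremath{\mathbb{E}}}
\renewcommand{\P}{\ensuremath{\mathbb{P}}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}

\newtheorem{proposition}{Proposition}

\title[Hitting Times of Ehrenfest and Engset Processes]{A Short Proof of the Limit Laws
for Hitting Times of Ehrenfest and Engset Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ehrenfest process counts the particles in one of two boxes, and the Engset process is
the same process with a capacity constraint. Feuillet and Robert obtained the Laplace
transforms of their hitting times from a family of exponential martingales, and deduced six
limit theorems for the hitting times of the boundaries. This paper gives a shorter proof of
these results, which needs neither martingales nor Laplace's method. The four exponential
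limits follow from one inequality, valid for every finite birth and death process and proved
by summing the first-jump equation. The Gaussian limit is reduced to the central limit
theorem for the binomial distribution. Several hypotheses are weakened and a normalizing
constant is corrected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{The Ehrenfest Process}
Let $N$ particles move independently between two boxes, from box $0$ to box $1$ at rate
$\nu$ and back at rate $\mu=1-\nu$. The Ehrenfest process $(E_N(t))$ is the number of
particles in box $1$. Its hitting times have been studied by Bellman and
Harris~\cite{BH}, Karlin and McGregor~\cite{KM65}, Bingham~\cite{Bingham} and Flajolet and
Huillet~\cite{FH}, mostly for $\mu=\nu$. The time needed to fill box $1$ has recently
reappeared, in discrete time, as the completion time of the ``clumsy'' coupon collector. See
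Attrill and Garoni~\cite{AG} and Long~\cite{Long}.

\subsection*{The Engset Process}
If box $1$ can hold only $C_N$ particles, one obtains the Engset process $(X_N(t))$, a model
of $N$ sources sharing $C_N$ circuits. Let $U_N$ be the time it takes to go from $0$ to
$C_N$, and $V_N$ the time it takes to go from $C_N$ to $0$. The main result of Feuillet and
Robert~\cite{FR} is a description of these variables when $C_N/N$ tends to some
$\eta\in(0,1]$. It has three parts.
\begin{itemize}
\item If $\eta<\nu$, then $U_N$ has Gaussian fluctuations around a constant. This is
Proposition~6 of~\cite{FR} and Proposition~\ref{super} below.
\item If $\eta>\nu$, then $U_N$ and $V_N$ are asymptotically exponential, with explicit
rates. This is Propositions~7--9 of~\cite{FR} and Propositions~\ref{subup}
and~\ref{subdown} below.
\item If $C_N-\nu N$ is of order at most $\sqrt N$, then $U_N-\log(N)/2$ has an explicit
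limit and $V_N$ is asymptotically exponential. This is Propositions~10--11 of~\cite{FR} and
Propositions~\ref{critup} and~\ref{critdown} below.
\end{itemize}
All these statements are proved here, together with the exact Laplace transforms on which
they rest in~\cite{FR} (Propositions~3 and~5 there). No result of~\cite{FR} is used.

References are to the arXiv version of~\cite{FR}, in which three statements need a
correction. The first ratio in its Proposition~3 is inverted, the ``variance'' in its
Proposition~6 is a standard deviation, and the normalizing constant in its Proposition~8 has
to be changed, see Section~\ref{subsec}.

\subsection*{An Inequality for Birth and Death Processes}
The method of~\cite{FR} is to integrate a family of martingales with respect to its
parameter, and then to estimate the resulting integrals separately for each limit theorem.
The formula for $V_N$ involves six of them. Here the four exponential limits are read off
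from the inequality
\[
1+\alpha m\leq \frac{1}{\E\left(e^{-\alpha T}\right)}\leq 1+\frac{\alpha m}{1-\alpha\kappa},
\]
where $T$ is the time a birth and death process takes to cross its state space, $m$ is the
mean of $T$, and $\kappa$ is Kemeny's constant. For the Engset process, $\kappa=O(N)$ simply
because the stationary distribution is unimodal, and $m$ is essentially a geometric sum. The
Gaussian limit needs no transform at all. Only the critical limit of $U_N$ uses an exact
formula, and the passage to the limit in that formula is the one of~\cite{FR}.

That rare states are hit at nearly exponential times is a classical principle. See
Keilson~\cite{Keilson}, Aldous~\cite{Aldous} and Aldous and Brown~\cite{AB}. For the present
setting, the closest criteria are those of Barrera, Bertoncini and Fern\'andez~\cite{BBF},
who prove an asymptotic lack of memory under a drift condition, and of Long~\cite{Long}, who
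cuts time into blocks and uses mixing estimates. A bound similar to the one above can also be
obtained from spectral theory, by writing $T$ as a sum of independent exponential
variables~\cite{KM59,Keilson} and using the interlacing of eigenvalues, as in
Brown~\cite{Brown}. The proof given here takes a few lines and needs none of these tools. I
have not found the inequality in this form in the literature.

The exact formulas are obtained by the first passage decomposition of the resolvent. This
method is old, see Bellman and Harris~\cite{BH} and Darling and Siegert~\cite{DS}, and Xin et
al.~\cite{Xin} have applied it to symmetric Ehrenfest models with several urns. The treatment
of the reflecting boundary by a linear combination of two solutions is taken from~\cite{FR},
where it is credited to Kennedy~\cite{Kennedy}.

\subsection*{Organization of the paper}
Section~\ref{model} fixes the notation. Section~\ref{lapsec} contains the exact formulas, the
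inequality and its application to the Engset process. Sections~\ref{supsec}, \ref{subsec}
and~\ref{critsec} treat the three regimes in turn.

\section{The Stochastic Model}\label{model}

\subsection*{The Ehrenfest process}
Fix $\mu,\nu>0$ with $\mu+\nu=1$, which is only a choice of the unit of time. The process
$(E_N(t))$ jumps from $x$ to $x+1$ at rate $\nu(N-x)$ and to $x-1$ at rate $\mu x$. It is
the sum of $N$ independent copies of a process $(Y(t))$ on $\{0,1\}$ for which
\begin{equation}\label{two}
\P_0(Y(t)=1)=\nu\left(1-e^{-t}\right),\qquad \P_1(Y(t)=0)=\mu\left(1-e^{-t}\right).
\end{equation}
Its stationary distribution is $\beta_N(x)=\binom{N}{x}\nu^x\mu^{N-x}$.

\subsection*{The Engset process}
For $1\leq C_N\leq N$, the process $(X_N(t))$ lives on $\{0,\ldots,C_N\}$ and has the same
rates, except that the jump from $C_N$ to $C_N+1$ is suppressed. Its stationary distribution
is
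\[
p_N(x)=\beta_N(x)/\beta_N([0,C_N]),\qquad 0\leq x\leq C_N.
\]
Throughout, $C_N/N\to\eta\in(0,1]$, and $C$ stands for $C_N$ in the proofs.

\subsection*{Hitting times}
The first time $t\geq0$ at which a process is in state $z$ is denoted by $T_z$, with a
superscript $E$ or $X$ when needed. The two processes have the same law until they reach
$C_N$, so $U_N$ may be computed with either of them.

For an irreducible Markov process on a finite set with $Q$-matrix $Q$, and for $\alpha>0$,
the function $f(x)=\E_x(e^{-\alpha T_z})$ is the unique solution of
\begin{equation}\label{jump}
f(z)=1,\qquad Qf(x)=\alpha f(x)\quad\text{for } x\neq z.
\end{equation}
The equation comes from conditioning on the first jump. Uniqueness holds because the
difference of two solutions has neither a positive maximum nor a negative minimum.

Finally, $\Rightarrow$ denotes convergence in distribution, $\mathrm{Exp}(\lambda)$ is the
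exponential distribution with mean $1/\lambda$, and $\Phi$ is the standard normal
distribution function.

\section{Laplace Transforms}\label{lapsec}

\subsection{Exact Formulas}
For $\alpha>0$ and $0\leq x\leq N$, set
\begin{align*}
B_x&=\int_0^1(1-u)^x\left(1+\frac{\nu}{\mu}u\right)^{N-x}u^{\alpha-1}\diff u,\\
D_x&=\int_0^1(1-u)^{N-x}\left(1+\frac{\mu}{\nu}u\right)^{x}u^{\alpha-1}\diff u,
\end{align*}
and, when $C_N<N$,
\begin{align*}
b&=\nu\int_0^1(1-u)^{C_N}\left(1+\frac{\nu}{\mu}u\right)^{N-C_N-1}u^{\alpha}\diff u,\\
d&=\mu\int_0^1(1-u)^{N-C_N-1}\left(1+\frac{\mu}{\nu}u\right)^{C_N}u^{\alpha}\diff u.
\end{align*}

\begin{proposition}[Exact Transforms]\label{exact}
For $0\leq x\leq y\leq N$,
\[
\E_x\left(e^{-\alpha T_y^E}\right)=\frac{D_x}{D_y},\qquad
\E_y\left(e^{-\alpha T_x^E}\right)=\frac{B_y}{B_x}.
\]
For $0\leq x\leq y\leq C_N<N$,
\[
\E_x\left(e^{-\alpha T_y^X}\right)=\frac{D_x}{D_y},\qquad
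\E_y\left(e^{-\alpha T_x^X}\right)=\frac{dB_y+bD_y}{dB_x+bD_x}.
\]
\end{proposition}
\begin{proof}
By~\eqref{two}, independence and the change of variable $u=e^{-t}$,
\[
\nu^ND_x=\int_0^{\infty}e^{-\alpha t}\,\P_x(E_N(t)=N)\diff t.
\]
A path from $x$ to $N$ goes through $y$, so the strong Markov property gives
$D_x=\E_x(e^{-\alpha T_y^E})D_y$. The second formula follows by exchanging the boxes, and the
third because the two processes agree until they reach $C$.

Let $g(x)=dB_x+bD_x$. By the first two formulas and~\eqref{jump}, $Qg=\alpha g$ on
$\{1,\ldots,N-1\}$ for the Ehrenfest matrix. Subtracting integrands gives
$B_{C+1}-B_C=-b/(\mu\nu)$ and $D_{C+1}-D_C=d/(\mu\nu)$, so that $g(C+1)=g(C)$. Hence
$Qg=\alpha g$ on $\{1,\ldots,C\}$ for the Engset matrix as well, and
$\E_y(e^{-\alpha T_0^X})=g(y)/g(0)$ by uniqueness in~\eqref{jump}. The strong Markov property
at $T_x^X$ gives the last formula.
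\end{proof}

\subsection{An Inequality for Birth and Death Processes}
Consider an irreducible birth and death process on $\{0,\ldots,n\}$ with rates $q(x,y)$ and
stationary distribution $p$. For $0\leq x<n$, let
\[
F(x)=p([0,x]),\qquad r(x)=\frac{1}{p(x)q(x,x+1)}=\frac{1}{p(x+1)q(x+1,x)},
\]
and define
\[
m^+=\sum_{x<n}r(x)F(x),\quad m^-=\sum_{x<n}r(x)(1-F(x)),\quad
\kappa=\sum_{x<n}r(x)F(x)(1-F(x)).
\]
These are the classical expressions of $\E_0(T_n)$, $\E_n(T_0)$ and Kemeny's constant (see
Bini et al.~\cite{Bini} for the last one), but only the definitions are used below.

\begin{proposition}[Exponential Approximation]\label{ineq}
Let $T$ be the time from $0$ to $n$ and $m=m^+$, or let $T$ be the time from $n$ to $0$ and
$m=m^-$. Then, for $0<\alpha<1/\kappa$,
\begin{equation}\label{main}
1+\alpha m\leq \frac{1}{\E\left(e^{-\alpha T}\right)}\leq 1+\frac{\alpha m}{1-\alpha\kappa}.
\end{equation}
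In particular $T/m\Rightarrow\mathrm{Exp}(1)$ along any sequence of such processes for which
$\kappa/m\to0$.
\end{proposition}
\begin{proof}
The map $x\mapsto n-x$ exchanges the two cases and preserves $\kappa$, so it is enough to
treat the first. Let $f(x)=\E_x(e^{-\alpha T_n})$ and $\bar f=\sum_z p(z)f(z)$. Multiply the
equation $Qf(z)=\alpha f(z)$ by $p(z)$ and sum over $z\leq x$, where $x<n$. By reversibility
the left side telescopes, which gives
\[
f(x+1)-f(x)=\alpha\, r(x)\sum_{z\leq x}p(z)f(z).
\]
Thus $f$ is increasing, so its $p$-average over $\{0,\ldots,x\}$ lies between $f(0)$ and
$\bar f$:
\[
\alpha f(0)\,r(x)F(x)\leq f(x+1)-f(x)\leq\alpha\bar f\,r(x)F(x).
\]
Summing over $x<n$, first with weights $1$ and then with weights $1-F(x)$, one finds
\[
\alpha m f(0)\leq 1-f(0)\leq\alpha m\bar f
\qquad\text{and}\qquad \bar f-f(0)\leq\alpha\kappa\bar f.
\]
The last inequality reads $\bar f\leq f(0)/(1-\alpha\kappa)$, and~\eqref{main} follows on
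dividing by $f(0)$. If $\kappa/m\to0$ and $\alpha=s/m$ with $s>0$ fixed, both bounds
in~\eqref{main} tend to $1+s$.
\end{proof}

\subsection{Application to the Engset Process}
For the Engset process, $n=C_N$ and
\begin{equation}\label{res}
r(x)=\frac{1}{\nu(N-x)p_N(x)}=\frac{1}{\mu(x+1)p_N(x+1)}.
\end{equation}
Consequently
\begin{equation}\label{ratio}
\frac{r(x-1)}{r(x)}=\rho\left(\frac{x}{N}\right),\qquad\text{where }
\rho(y)=\frac{\nu(1-y)}{\mu y}.
\end{equation}
The function $\rho$ is decreasing on $(0,1]$ and $\rho(\nu)=1$. Put
\[
a=\min\left(C_N,\lfloor\nu(N+1)\rfloor\right),\qquad
R_N^+=\sum_{a\leq x<C_N}r(x),\qquad R_N^-=\sum_{0\leq x<a}r(x).
\]

\begin{proposition}\label{crit}
If $R_N^+/N\to\infty$, then $U_N/R_N^+\Rightarrow\mathrm{Exp}(1)$. If $R_N^-/N\to\infty$,
then $V_N/R_N^-\Rightarrow\mathrm{Exp}(1)$.
\end{proposition}
\begin{proof}
Since $p_N(x+1)\geq p_N(x)$ exactly when $x+1\leq\nu(N+1)$, the distribution $p_N$ is
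unimodal with mode $a$. Hence $F(x)\leq(x+1)p_N(x+1)$ for $x<a$, and
$1-F(x)\leq(N-x)p_N(x)$ for $x\geq a$. By~\eqref{res},
\[
r(x)F(x)\leq 1/\mu\quad\text{for }x<a,\qquad r(x)(1-F(x))\leq 1/\nu\quad\text{for }x\geq a.
\]
It follows that $\kappa$, $|m^+-R_N^+|$ and $|m^--R_N^-|$ are all at most $N/(\mu\nu)$, and
Proposition~\ref{ineq} applies.
\end{proof}

\section{Super-Critical Regime}\label{supsec}
When $\eta<\nu$, the Ehrenfest process crosses the level $C_N$ with a drift of order $N$.
Having reached this level by time $t$ is therefore almost the same event as being above it at
time $t$.

\begin{proposition}\label{super}
Suppose that $\eta<\nu$ and $C_N=\eta N+o(\sqrt N)$, and let $t^*=\log(\nu/(\nu-\eta))$. Then
$\sqrt N(U_N-t^*)$ converges in distribution to the centered normal law with standard
deviation
\[
\sigma=\sqrt{\eta(1-\eta)}/(\nu-\eta).
\]
\end{proposition}
\begin{proof}
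For $z\in\R$, let $t_z=t^*+z/\sqrt N$. Under $\P_0$, the variable $E_N(t_z)$ is binomial with
success probability $\nu(1-e^{-t_z})=\eta+(\nu-\eta)z/\sqrt N+O(1/N)$. The central limit
theorem gives
\begin{equation}\label{clt}
\lim_{N\to\infty}\P_0(E_N(t_z)\geq C)=\Phi(z/\sigma).
\end{equation}
Under $\P_C$, Relation~\eqref{two} shows that $E_N(s)$ has mean $C+(\nu N-C)(1-e^{-s})$ and
variance at most $N(1-e^{-s})$. Fix $\varepsilon>0$. By Chebyshev's inequality, uniformly in
$s\geq\varepsilon/\sqrt N$,
\[
\P_C(E_N(s)<C)\leq\frac{N}{(\nu N-C)^2(1-e^{-s})}=O\left(1/\sqrt N\right).
\]
The strong Markov property at $T_C^E$ now gives the second of the inequalities
\[
\P_0(E_N(t_z)\geq C)\leq\P_0\left(T_C^E\leq t_z\right)
\leq\P_0(E_N(t_{z+\varepsilon})\geq C)+O\left(1/\sqrt N\right),
\]
and the first is clear. Use~\eqref{clt} and let $\varepsilon$ go to $0$.
\end{proof}

\section{Sub-Critical Regime}\label{subsec}
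When $\eta>\nu$, both boundaries are far from equilibrium. By Proposition~\ref{crit}, it only
remains to estimate $R_N^+$ and $R_N^-$.

\begin{proposition}[Hitting Time of Full Capacity]\label{subup}
If $\nu<\eta\leq1$, then
\begin{equation}\label{up}
(\eta-\nu)N\beta_N(C_N)\,U_N\Rightarrow\mathrm{Exp}(1).
\end{equation}
In particular, $N\nu^NU_N\Rightarrow\mathrm{Exp}(1-\nu)$ if $C_N=N$. If $\eta<1$ and
$C_N=\eta N+O(1)$, then
\begin{equation}\label{entropy}
\frac{\eta-\nu}{\sqrt{2\pi\eta(1-\eta)}}\,\rho(\eta)^{C_N-\eta N}\sqrt N e^{-NH(\eta)}\,U_N
\Rightarrow\mathrm{Exp}(1),
\end{equation}
where $H(y)=y\log(y/\nu)+(1-y)\log((1-y)/(1-\nu))$.
\end{proposition}
\begin{proof}
For large $N$ one has $a=\lfloor\nu(N+1)\rfloor<C$ and, by~\eqref{ratio},
\[
\frac{R_N^+}{r(C-1)}=\sum_{j=0}^{C-1-a}\ \prod_{i=1}^{j}\rho\left(\frac{C-i}{N}\right).
\]
For fixed $j$ the product tends to $\rho(\eta)^j$. All its factors are at most $1$, since
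$C-i\geq a+1>\nu N$. Those with $i\leq j/2$ are at most $\rho((C+a)/(2N))$, which tends to
$\rho((\eta+\nu)/2)<1$. The product is therefore at most $\theta^{\lfloor j/2\rfloor}$ for
some fixed $\theta<1$ and all large $N$. By dominated convergence the sum tends to
$1/(1-\rho(\eta))=\mu\eta/(\eta-\nu)$.

Moreover $r(C-1)=1/(\mu Cp_N(C))$, and $p_N(C)\sim\beta_N(C)$ by the law of large numbers.
Hence
\[
R_N^+\sim\frac{1}{(\eta-\nu)N\beta_N(C)}.
\]
This grows exponentially by Chernoff's bound, so Proposition~\ref{crit} gives~\eqref{up}.

For the two special cases, note that $\beta_N(N)=\nu^N$ and that, for $\eta<1$, Stirling's
formula gives $\beta_N(C)\sim e^{-NH(C/N)}/\sqrt{2\pi N\eta(1-\eta)}$. If $C=\eta N+O(1)$,
then $NH(C/N)=NH(\eta)+(C-\eta N)H'(\eta)+o(1)$, with $H'(\eta)=-\log\rho(\eta)$.
\end{proof}

Proposition~8 of~\cite{FR} is printed with $\sqrt{\eta(1-\eta)}/(\eta-\nu)$ in place of its
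reciprocal, and without the factor $\rho(\eta)^{C_N-\eta N}$, which is bounded but need not
converge. Relation~\eqref{entropy} shows that both changes are necessary in general. It also
accounts for the entropy $H$, whose appearance is left unexplained in~\cite{FR}: it comes
from the stationary probability of the target state.

The estimate for the empty state is the same in all three regimes.

\begin{proposition}[Hitting Time of the Empty State]\label{subdown}
For every $\eta\in(0,1]$,
\begin{equation}\label{down}
\frac{\nu N(1-\nu)^N}{\beta_N([0,C_N])}\,V_N\Rightarrow\mathrm{Exp}(1).
\end{equation}
In particular, $N(1-\nu)^NV_N\Rightarrow\mathrm{Exp}(\nu)$ if $\eta>\nu$.
\end{proposition}
\begin{proof}
Take $N$ large enough that $a\geq3$. Since $a-1<\nu N$, Relation~\eqref{ratio} shows that $r$
is decreasing on $\{0,\ldots,a-1\}$. It also gives $r(1)/r(0)=O(1/N)$ and
$r(2)/r(0)=O(1/N^2)$. From $r(0)\leq R_N^-\leq r(0)+r(1)+Nr(2)$, one obtains
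\[
R_N^-\sim r(0)=\frac{1}{\nu Np_N(0)}=\frac{\beta_N([0,C])}{\nu N(1-\nu)^N}.
\]
As $1/p_N(0)\geq p_N(3)/p_N(0)=\binom N3(\nu/\mu)^3$, the ratio $R_N^-/N$ tends to infinity,
and Proposition~\ref{crit} gives~\eqref{down}. If $\eta>\nu$, then $\beta_N([0,C])\to1$.
\end{proof}

\section{Critical Regime}\label{critsec}
In this section $C_N=\nu N+\delta\sqrt N+o(\sqrt N)$ for some $\delta\in\R$.

\begin{proposition}[Hitting Time of Full Capacity]\label{critup}
One has $U_N-\log(N)/2\Rightarrow Z$, where $Z$ is a real random variable such that, for
$\alpha>0$,
\[
\E\left(e^{-\alpha Z}\right)=L(\alpha):=\Gamma(\alpha)\left/
\int_0^{\infty}\exp\left(\frac{\delta}{\nu}v-\frac{1-\nu}{2\nu}v^2\right)v^{\alpha-1}\diff v.
\right.
\]
If $\delta=0$, then $Z-\log(\nu/(1-\nu))/2$ is distributed as $-\log|G|$ with $G$ standard
normal, and so has density $\sqrt{2/\pi}\exp(-x-e^{-2x}/2)$ on $\R$.
\end{proposition}
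\begin{proof}
Let $W_N=\sqrt Ne^{-U_N}$. By Proposition~\ref{exact},
\[
\E\left(W_N^\alpha\right)=\frac{N^\alpha D_0}{N^{\alpha/2}D_C}
=\int_0^N\left(1-\frac vN\right)^Nv^{\alpha-1}\diff v\left/
\int_0^{\sqrt N}e^{h_N(v)}v^{\alpha-1}\diff v,\right.
\]
where $h_N(v)=(N-C)\log(1-v/\sqrt N)+C\log(1+\mu v/(\nu\sqrt N))$. The numerator tends to
$\Gamma(\alpha)$. Taylor's formula gives $h_N(v)\to\delta v/\nu-\mu v^2/(2\nu)$. The bounds
$\log(1-u)\leq-u-u^2/2$ and $\log(1+u)\leq u$ give
$h_N(v)\leq(|\delta|+1)v/\nu-\mu v^2/4$ for large $N$. Thus $\E(W_N^\alpha)\to L(\alpha)$ by
dominated convergence.

All moments of $(W_N)$ are bounded, so the sequence is tight and every limit point $W$
satisfies $\E(W^\alpha)=L(\alpha)$ for $\alpha>0$. Both integrals defining $L(\alpha)$ are
equivalent to $1/\alpha$ as $\alpha\downarrow0$, whence $\P(W>0)=L(0+)=1$. The variable
$Z=-\log W$ is therefore finite, and its law is determined by its Laplace transform $L$. This
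proves the convergence.

If $\delta=0$, the denominator of $L(\alpha)$ is $(2\nu/\mu)^{\alpha/2}\Gamma(\alpha/2)/2$.
The duplication formula
$\Gamma(\alpha/2)\Gamma((\alpha+1)/2)=2^{1-\alpha}\sqrt\pi\,\Gamma(\alpha)$ then gives
\[
L(\alpha)=\left(\frac{\mu}{\nu}\right)^{\alpha/2}\frac{2^{\alpha/2}}{\sqrt\pi}\,
\Gamma\left(\frac{\alpha+1}{2}\right)
=\left(\frac{\mu}{\nu}\right)^{\alpha/2}\E\left(|G|^\alpha\right).\qedhere
\]
\end{proof}

The last result needs no new estimate. It shows that the factor $2$ found in~\cite{FR} for
$\delta=0$ is the normalizing constant of the truncated binomial distribution.

\begin{proposition}[Hitting Time of the Empty State]\label{critdown}
One has
\[
N(1-\nu)^NV_N\Rightarrow
\mathrm{Exp}\left(\frac{\nu}{\Phi\left(\delta/\sqrt{\nu(1-\nu)}\right)}\right).
\]
For $\delta=0$ the limit is $\mathrm{Exp}(2\nu)$.
\end{proposition}
\begin{proof}
In~\eqref{down}, $\beta_N([0,C])\to\Phi(\delta/\sqrt{\nu(1-\nu)})$ by the central limit
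theorem.
\end{proof}

\end{document}
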